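\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{A short proof of the Takens--Bornemann theorem on strong forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

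\begin{abstract}
A particle of bounded energy in a steep potential valley vibrates rapidly across
the floor of the valley while it drifts along it. As the walls steepen, the drift
converges to an ideally constrained motion in an additional potential, created by
the vibration. This is the theorem of Takens and Bornemann, on which Drivas and
Glukhovskiy base their study of stiff threads and fluids. We give a short proof,
valid in any codimension and allowing multiple eigenvalues, an external potential
and transversal crossings of resonances. It uses no adapted coordinates, normal
forms or weak limits. Complex amplitudes are formed directly from the velocity of
the particle, their frequencies add under multiplication, and one integration by
parts removes every unwanted term. The argument also covers curved ambient spaces
and quadratic tangencies with resonances. Finally, we give a brief derivation of
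the additional forces for the thread and the fluid.
\end{abstract}

\maketitle

\section{Introduction}

A rigid rod is a model of a very stiff spring, and a bead on a wire is a model of
a particle in a very narrow channel. In the rigid models, a particle subject to a
potential $W$ moves on a submanifold $\M\subset\R^d$ according to d'Alembert's
principle, $\ddot X+\nabla W(X)\in N_X\M$ (see \cite[\S21]{A13}). In the stiff
models, the particle is free to leave $\M$, and it solves
\begin{equation}\label{strong}
\ddot X^\ve=-\nabla W(X^\ve)-\tfrac1{\ve^2}\nabla U(X^\ve),\qquad
X^\ve(0)=X_0^\ve,\quad \dot X^\ve(0)=V_0^\ve,
\end{equation}
where $U$ has a nondegenerate minimum along $\M$.

The two descriptions need not agree as $\ve\to0$. Rubin and Ungar \cite{RU57}
proved that they do for tangential data, and found that in codimension one the
normal vibration can otherwise leave a force behind. Takens \cite{T80} identified
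this force in higher codimension under non-resonance conditions. Bornemann
\cite{B98}, following his work with Sch\"utte \cite{BS97}, allowed transversal
crossings of resonances and Riemannian ambient spaces. The resulting theorem is
the foundation of the recent paper of Drivas and Glukhovskiy
\cite[Theorem 2.6]{DG26}, who prove it in their Appendix B when $W=0$ and no
resonance is met.

The existing proofs follow two routes. The Hamiltonian route begins by changing
variables. Froese and Herbst \cite{FH01} work on the cotangent bundle of the
normal bundle, with eigenvalues of constant multiplicity. Lorenz \cite{L06} and
Hairer, Lubich and Wanner \cite[Section XIV.3]{HLW} apply a sequence of canonical
transformations, pass to complex amplitudes and integrate by parts, for separated
frequencies; see also \cite{LW14}. The weak convergence route of \cite{B98,DG26}
derives second order equations for the tangential and normal parts of $X^\ve$,
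and then determines the weak limits of the quadratic and cubic tensors in them by
separate arguments. In \cite{DG26} the cubic case requires inverting a
$4\times4$ block matrix of operators on $3$-tensors.

In this work, we show that both the changes of variables and the analysis of weak
limits can be skipped. Two choices make this possible. First, we apply the
spectral projections of the Hessian of $U$ to the \emph{actual velocity}
$\dot X^\ve$. The product rule then gives the equations of motion in a form that
is already diagonal to leading order. Second, we record only one property of each
oscillating quantity, namely that $\dot m=\rmi\ve^{-1}\nu m+O(1)$ for some
frequency $\nu$. This property is stable under products. Equipartition of energy,
the decoupling of different eigenspaces and the disappearance of cubic terms
thereby become one observation.

The individual tools are classical. Complex amplitudes and integration by parts
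are used for this problem in \cite{L06,HLW}, and the projected momentum is a slow
variable in \cite{LW14}. The use of projections in place of eigenvectors goes back
to Kato \cite{K50}. The splitting by nearest point projection, and the idea of
extracting a limit and continuing it through the crossings, are taken from
\cite{B98}. Our contribution is the short route between these ingredients.

Section \ref{sec:statement} states the theorem and Section \ref{sec:proof} is its
complete proof. The remaining sections are complements on which the proof does
not depend. Section \ref{sec:ext} treats curved ambient spaces and tangential
resonances, and Section \ref{sec:cont} derives the limit equations for the thread
and the fluid.

\section{Motion in a steep potential: Takens--Bornemann theorem}\label{sec:statement}

We use the terminology of \cite{B98,DG26}. Let $U,W:\R^d\to\R$ be smooth, with $U$
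normalized to have minimum zero, and write $H=\nabla^2U$.

\begin{defi}
The potential $U$ is \emph{constraining} to $\M=U^{-1}(0)$ if $\M$ is a smooth
submanifold and $H(x)$ is positive definite on $N_x\M$ for every $x\in\M$. It is
\emph{spectrally smooth} if, along $\M$,
\[
H(x)=\sum_{j=1}^k\lambda_j(x)\PP_j(x),
\]
where the $\PP_j$ are smooth fields of orthogonal projections onto mutually
orthogonal nonzero subspaces of $N_x\M$.
\end{defi}

The eigenvalues $\lambda_j=\tr(H\PP_j)/\tr\PP_j$ are smooth and positive, and they
are allowed to cross. We set $\omega_j=\sqrt{\lambda_j}$. We let $\PP_0$ be the
orthogonal projection onto $T_x\M$, which is the kernel of $H(x)$, and put
$\lambda_0=\omega_0=0$. Thus $\PP_0+\dots+\PP_k$ is the identity. Gradients of
functions defined only on $\M$ are tangential.

\begin{defi}
For $\gamma\in\Z^k$ let $\nu_\gamma=\sum_{j=1}^k\gamma_j\omega_j$. The
\emph{resonances up to order three} form the set
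\[
\Res=\bigcup_{\gamma\in\Gamma}\{x\in\M\ |\ \nu_\gamma(x)=0\},\qquad
\Gamma=\Big\{\gamma\in\Z^k\ \Big|\ 1\le\sum_j|\gamma_j|\le3\Big\}.
\]
A curve $X$ in $\M$ is \emph{non-flatly resonant up to order three} if it crosses
these resonances transversally, that is, if for each $\gamma\in\Gamma$ all zeros
of $t\mapsto\nu_\gamma(X(t))$ are simple.
\end{defi}

\begin{defi}
Initial data are \emph{mildly ill-prepared} if
\[
X_0^\ve=X_0+\ve X_{0N}+o(\ve),\qquad V_0^\ve\to V_0,
\]
with $X_0\in\M$, $X_{0N}\in N_{X_0}\M$ and $V_0\in\R^d$. Their \emph{actions} and
\emph{homogenized potential} are
\begin{equation}\label{actions}
c_j=\frac{|\PP_j(X_0)V_0|^2+\lambda_j(X_0)|\PP_j(X_0)X_{0N}|^2}{2\omega_j(X_0)},
\qquad V=\sum_{j=1}^kc_j\omega_j .
\end{equation}
The \emph{Takens limit system} for a curve $X$ in $\M$ is
\begin{equation}\label{limit}
\ddot X+\nabla W(X)+\nabla V(X)\in N_X\M,\qquad
X(0)=X_0,\quad\dot X(0)=\PP_0(X_0)V_0 .
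\end{equation}
\end{defi}

\begin{theorem}[Takens \cite{T80}, Bornemann \cite{B98}]\label{main}
Let $U$ be constraining to $\M$ and spectrally smooth, and let the data be mildly
ill-prepared. Suppose that the solution $X$ of \eqref{limit} exists on $[0,T]$ and
is non-flatly resonant up to order three. Then the solution $X^\ve$ of
\eqref{strong} exists on $[0,T]$ for small $\ve$, and
\[
X^\ve\to X\quad\text{in } C^\alpha([0,T])\quad\text{for every }\alpha\in(0,1).
\]
\end{theorem}

\begin{remark}[Use of transversality]\label{trans}
The hypothesis on resonances enters only through the following consequence.
\begin{itemize}
\item[$(*)$] If $t_*\in[0,T)$ and $Y$ is a $C^1$ curve in $\M$ with the same
position and velocity as $X$ at time $t_*$, then $Y$ avoids $\Res$ on some
interval $(t_*,t_*+\delta]$.
\end{itemize}
Indeed, each $\nu_\gamma(Y)$ has at $t_*$ either a nonzero value or a nonzero
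derivative. Property $(*)$ also holds if transversality is read geometrically, to
mean that the resonance sets are submanifolds to which $X$ is not tangent. The
proof therefore covers that reading as well.
\end{remark}

\section{Proof of the Takens--Bornemann theorem}\label{sec:proof}

All bounds $O(\cdot)$ are uniform in $t\in[0,T]$ and in small $\ve$.

\subsection{Equations of motion}
We may assume that $W$ has compact support. Indeed, cutting it off outside a
neighborhood of $X([0,T])$ does not change $X$, and once the modified solutions
converge uniformly to $X$, they solve the original equation for small $\ve$.

Since $U(X_0^\ve)=O(\ve^2)$, conservation of energy gives
$\frac12|\dot X^\ve|^2+\ve^{-2}U(X^\ve)=O(1)$. Hence $X^\ve$ exists on $[0,T]$ and
stays in a fixed closed ball. On this ball $U$ is bounded below by a positive
multiple of $\dist(\cdot,\M)^2$, by nondegeneracy and compactness. For small $\ve$
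the nearest point projection $\pi$ onto $\M$ is therefore smooth near $X^\ve$, and
\[
q=\pi(X^\ve),\qquad y=\frac{X^\ve-q}{\ve}\in N_q\M,\qquad v=\dot X^\ve
\]
are all $O(1)$. We omit $\ve$ from this notation and evaluate all fields at $q$.
Put
\[
v_j=\PP_jv,\qquad y_j=\PP_jy,\qquad F=\nabla W+\tfrac12\nabla^3U(y,y,\cdot),
\]
and note that $y_0=0$.

\begin{lemma}[Projected equations]\label{eqns}
We have
\begin{align}
\dot q&=v_0+O(\ve),\label{eq-q}\\
\dot v_j&=-\ve^{-1}\omega_j^2y_j+\dot\PP_jv-\PP_jF+O(\ve),&&0\le j\le k,\label{eq-v}\\
\dot y_j&=\ve^{-1}v_j+\dot\PP_jy,&&1\le j\le k.\label{eq-y}
\end{align}
\end{lemma}

\begin{proof}
The first equation holds because $\dot q=D\pi(X^\ve)v$ and $D\pi=\PP_0$ on $\M$.
Taylor expansion of \eqref{strong} at $q$, and differentiation of
$X^\ve=q+\ve y$, give
\begin{equation}\label{two}
\dot v=-\ve^{-1}Hy-F+O(\ve),\qquad \dot y=\ve^{-1}(v-\dot q).
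\end{equation}
Now apply the product rule to $\PP_jv$ and $\PP_jy$, using $\PP_j\dot q=0$ for
$j\ge1$.
\end{proof}

\subsection{Oscillatory terms}
Call a family of $C^1$ functions $m=m^\ve:[0,T]\to\mathbb C$ a \emph{mode of type}
$\gamma\in\Z^k$ if
\begin{equation}\label{mode}
m=O(1),\qquad \dot m=\frac{\rmi}{\ve}\,\nu_\gamma(q)\,m+O(1).
\end{equation}
By the product rule, \emph{a product of modes is a mode, and the types add}.
Complex conjugation reverses the sign of the type.

Lemma \ref{eqns} supplies two kinds of modes. First, $\dot q$ and $\dot v_0$ are
bounded, so every smooth function of $(q,v_0)$ is a mode of type $0$. We call such
functions \emph{slow coefficients}. Second, for $j\ge1$, equations \eqref{eq-v}
and \eqref{eq-y} show that
\[
z_j=v_j+\rmi\omega_jy_j\qquad\text{satisfies}\qquad
\dot z_j=\frac\rmi\ve\,\omega_jz_j+O(1).
\]
Thus the components of $z_j$ are modes of type $e_j$, the $j$-th basis vector of
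$\Z^k$.

Write $f\simeq g$ if each component of $f-g$ is $O(\ve)$ plus a sum of a fixed
number of modes with types in $\Gamma$. This relation is preserved by sums and by
multiplication by slow coefficients.

\begin{lemma}[Averaging]\label{avg}\leavevmode
\begin{enumerate}
\item[(i)] Evaluate a multilinear form with slow coefficients on vectors taken
from $v_1,y_1,\dots,v_k,y_k$. The result is $\simeq0$ if there are one or three
arguments, or two arguments with different indices.
\item[(ii)] For $j\ge1$ we have $|v_j|^2\simeq\omega_j^2|y_j|^2$.
\item[(iii)] Suppose $f\simeq0$ and the $|\nu_\gamma(q)|$, $\gamma\in\Gamma$, are
bounded away from zero on $[t_1,t_2]$, uniformly in $\ve$. Then
$\int_{t_1}^{t_2}f\,\rmd t=O(\ve)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), substitute $v_j=\frac12(z_j+\bar z_j)$ and
$y_j=\frac1{2\rmi\omega_j}(z_j-\bar z_j)$. Each resulting term is a mode whose
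type is a sum of one, two or three vectors $\pm e_j$. Such a sum lies in $\Gamma$
unless it has the form $e_j-e_j$, which is excluded. For (ii), the difference is
$\frac12(z_j\cdot z_j+\bar z_j\cdot\bar z_j)$, where the dot product is bilinear,
and its terms have types $\pm2e_j$. For (iii), if $m$ has type $\gamma\in\Gamma$,
then \eqref{mode} gives
\[
m=\frac{\rmd}{\rmd t}\bigg(\frac{\ve\,m}{\rmi\,\nu_\gamma(q)}\bigg)+O(\ve)
\qquad\text{on }[t_1,t_2].\qedhere
\]
\end{proof}

\subsection{Slow variables}
For $j\ge1$ define the action of the $j$-th normal vibration by
\[
I_j=\frac{|v_j|^2+\omega_j^2|y_j|^2}{2\omega_j}.
\]
We write $D_\xi$ for the derivative along a vector $\xi$ tangent to $\M$.

\begin{lemma}[Adiabatic invariance and the Takens force]\label{slow}
We have
\[
\dot I_j\simeq0,\qquad
\dot v_0\simeq(D_{v_0}\PP_0)v_0-\PP_0\nabla W-\sum_{j=1}^kI_j\nabla\omega_j .
\]
\end{lemma}

\begin{proof}
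Differentiate $\PP_j^2=\PP_j$ and $H\PP_j=\lambda_j\PP_j$ along $\M$, and multiply
on the left by $\PP_j$ and $\PP_l$ respectively. This gives
\begin{equation}\label{alg}
\PP_j(D_\xi\PP_j)\PP_j=0,\qquad
\PP_l(D_\xi H)\PP_j=(D_\xi\lambda_j)\PP_l\PP_j+(\lambda_j-\lambda_l)\PP_lD_\xi\PP_j .
\end{equation}
By \eqref{eq-q}, $\dot\PP_j$ and $\dot\omega_j$ differ by $O(\ve)$ from the slow
coefficients $D_{v_0}\PP_j$ and $D_{v_0}\omega_j$.

Differentiate $I_j$ using \eqref{eq-v} and \eqref{eq-y}. The terms of order
$\ve^{-1}$ cancel, and the first identity in \eqref{alg} gives
$\langle v_j,\dot\PP_jv_j\rangle=\langle y_j,\dot\PP_jy_j\rangle=0$. What remains
is
\[
\omega_j\dot I_j=\sum_{l\ne j}\Big(\langle v_j,\dot\PP_jv_l\rangle
+\omega_j^2\langle y_j,\dot\PP_jy_l\rangle\Big)-\langle v_j,F\rangle
-\frac{\dot\omega_j}{2\omega_j}\big(|v_j|^2-\omega_j^2|y_j|^2\big)+O(\ve).
\]
The summand with $l=0$ is linear in $v_j$, and the other summands are bilinear
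with different indices. The term $\langle v_j,F\rangle$ is a sum of linear and
cubic terms. Parts (i) and (ii) of Lemma \ref{avg} therefore give
$\dot I_j\simeq0$.

Next take $j=0$ in \eqref{eq-v}. By part (i), $\dot\PP_0v\simeq(D_{v_0}\PP_0)v_0$
and $\nabla^3U(y,y,\cdot)\simeq\sum_j\nabla^3U(y_j,y_j,\cdot)$. For tangent $\xi$,
the second identity in \eqref{alg} with $l=j$ gives
$\nabla^3U(y_j,y_j,\xi)=\langle y_j,(D_\xi H)y_j\rangle=|y_j|^2D_\xi\lambda_j$.
Hence
\[
\tfrac12\PP_0\nabla^3U(y,y,\cdot)\simeq\sum_{j=1}^k\omega_j|y_j|^2\nabla\omega_j
\simeq\sum_{j=1}^kI_j\nabla\omega_j ,
\]
where the last step is part (ii).
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{main}]
Let $S^\ve=(q,v_0,I_1,\dots,I_k)$, a bounded family of curves in $T\M\times\R^k$.
By \eqref{eq-q} and Lemma \ref{slow},
\begin{equation}\label{G}
\dot S^\ve\simeq G(S^\ve),\qquad
G(x,u,J)=\Big(u,\ (D_u\PP_0)u-\PP_0\nabla W-\sum_jJ_j\nabla\omega_j,\ 0\Big),
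\end{equation}
where the fields in $G$ are evaluated at $x$. Differentiating
$\dot X=\PP_0\dot X$ and using \eqref{limit} shows that $S=(X,\dot X,c)$ solves
$\dot S=G(S)$. Moreover $q(0)\to X_0$, $v(0)\to V_0$ and
$y(0)\to X_{0N}-D\pi(X_0)X_{0N}=X_{0N}$. Hence $S^\ve(0)\to S(0)$ by
\eqref{actions}.

Modes are bounded, so $\dot S^\ve=O(1)$. By the Arzel\`a--Ascoli theorem, every
sequence $\ve\to0$ has a subsequence along which $S^\ve$ converges uniformly. By
\eqref{eq-q}, the limit has the form $\bar S=(Y,\dot Y,J)$ with $Y$ a $C^1$ curve
in $\M$. We claim that $\bar S=S$.

Let $t_*$ be the largest time such that $\bar S=S$ on $[0,t_*]$, and suppose
$t_*<T$. By $(*)$, the curve $Y$ avoids $\Res$ on some $(t_*,t_*+\delta]$. On any
$[t_1,t_2]$ inside this interval, uniform convergence keeps the $|\nu_\gamma(q)|$,
$\gamma\in\Gamma$, away from zero for small $\ve$ in the subsequence. We may thus
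integrate \eqref{G} by Lemma \ref{avg}(iii). Letting $\ve\to0$ and then
$t_1\to t_*$, we obtain
\[
\bar S(t_2)=S(t_*)+\int_{t_*}^{t_2}G(\bar S)\,\rmd t,\qquad t_*<t_2\le t_*+\delta .
\]
Since $G$ is smooth, uniqueness for ordinary differential equations gives
$\bar S=S$ on $[t_*,t_*+\delta]$. This contradicts the choice of $t_*$ and proves
the claim.

It follows that $S^\ve\to S$ uniformly, and so $X^\ve=q+\ve y\to X$ uniformly. The
functions $f=X^\ve-X$ have bounded derivatives, and the inequality
$[f]_{C^\alpha}\le\|\dot f\|_\infty^\alpha(2\|f\|_\infty)^{1-\alpha}$ completes the
proof.
\end{proof}

\section{Curved ambient spaces and tangential resonances}\label{sec:ext}

\subsection{Riemannian ambient space}
For Bornemann's more general setting, only Lemma \ref{eqns} needs a new argument.

\begin{prop}[Bornemann \cite{B98}]
Theorem \ref{main} holds with $\R^d$ replaced by a complete Riemannian manifold.
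Here accelerations are covariant, $X_0^\ve=\exp_{X_0}(\ve X_{0N}+o(\ve))$, and
convergence is understood in charts.
\end{prop}

\begin{proof}
The energy bounds are unchanged. Write $X^\ve=\exp_q(\ve y)$ with $y\in N_q\M$,
and let $\Lambda(s,t)=\exp_{q(t)}(s\ve y(t))$ for $s\in[0,1]$. Let $\tau$ be
parallel transport in $s$ from $X^\ve$ to $q$, and set $v=\tau\dot X^\ve$. Then
\eqref{eq-q} holds as before.

The field $\partial_t\Lambda$ is a Jacobi field in $s$ with bounded end values
$\dot q$ and $\dot X^\ve$. Since $|\partial_s\Lambda|=O(\ve)$, it is bounded, and
its second derivative in $s$ is $O(\ve^2)$. Its first derivative at $s=0$ is
$\ve\nabla_ty$. Hence
\[
\ve\nabla_ty=v-\dot q+O(\ve^2).
\]
If $v$ is extended to be parallel in $s$, then
$\nabla_s\nabla_tv=R(\partial_s\Lambda,\partial_t\Lambda)v=O(\ve)$, where $R$ is
the curvature tensor. Taylor expansion in $s$ therefore gives
\[
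\nabla_tv=\tau\ddot X^\ve+O(\ve)=-\ve^{-1}Hy-F+O(\ve).
\]
Thus \eqref{two} and Lemma \ref{eqns} hold with covariant derivatives, up to a
harmless $O(\ve)$ in \eqref{eq-y}. The tensor $\nabla^3U$ is symmetric along $\M$
because $\nabla U=0$ there, so the computation in Lemma \ref{slow} is unchanged.

To speak of components, embed the ambient manifold smoothly in a Euclidean space.
The ordinary and covariant derivatives of a vector field $w$ along $q$ differ by
$B(\dot q,w)$, with $B$ a smooth field of bilinear maps. This is $O(1)$ for
$w=z_j$, so the components of $z_j$ are still modes. For $w=v_0$ it adds
$B(u,u)$ to the second entry of $G$, in the equations for both $S^\ve$ and $S$.
The rest of the proof applies as written.
\end{proof}

\subsection{Tangential resonances}
Transversality can be relaxed, because the equation for $v_0$ remains valid at
resonances; compare the abstract limit equation in \cite{B98}. For third order
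resonances with separated frequencies, Lubich and Weiss
\cite[Section 1.2]{LW14} remark that zeros of finite multiplicity can be treated
by the methods of \cite{HLW}.

\begin{prop}\label{tangent}
Theorem \ref{main} remains true if the functions $t\mapsto\nu_\gamma(X(t))$,
$\gamma\in\Gamma$, are only assumed to have zeros of order at most two.
\end{prop}

\begin{proof}
The modes discarded from the equation for $v_0$ in Lemma \ref{slow} have types
$\pm e_j$, $\pm2e_j$ and $\pm e_j\pm e_l$ with $l\ne j$. Only the types
$\gamma=e_j-e_l$ can be resonant. By \eqref{alg}, these arise from
\[
\nabla^3U(y_l,y_j,\xi)=(\omega_j-\omega_l)(\omega_j+\omega_l)
\langle y_l,(D_\xi\PP_j)y_j\rangle,\qquad\xi\in T_q\M .
\]
Each of them thus has the form $\nu_\gamma m$ with $m$ of type $\gamma$. By
\eqref{mode}, $\nu_\gamma m=-\rmi\ve\dot m+O(\ve)$, which has integral $O(\ve)$ over
every interval.

Consequently every limit $\bar S=(Y,\dot Y,J)$ satisfies the second equation of
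$\dot{\bar S}=G(\bar S)$ on all of $[0,T]$. In particular $Y$ is $C^2$ and
$\ddot Y(t_*)=\ddot X(t_*)$. The functions $\nu_\gamma(Y)$ and $\nu_\gamma(X)$ then
have the same Taylor polynomial of degree two at $t_*$, and this polynomial is
nonzero. So $Y$ avoids $\Res$ on some $(t_*,t_*+\delta]$, and the proof concludes
as before.
\end{proof}

\begin{example}[Resonant spring double pendulum]
Consider the chain of two springs in \cite[Example 2.10]{DG26}, with stiffnesses
$k_1=2$ and $k_2=4$. Its potential is smooth near $\M$, where the motion takes
place. If $\theta$ is the angle between the springs, the eigenvalues are
\[
\lambda_\pm=5\pm\sqrt{9+8\cos^2\theta}.
\]
The only resonance up to order three is $\omega_+-2\omega_-=0$. This function
vanishes exactly at right angles, and to second order in $\theta$. If the solution
of \eqref{limit} passes through right angles only with $\dot\theta\ne0$, then
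Proposition \ref{tangent} applies. On numerical evidence, \cite{DG26} suggests
that the limit may be non-unique for these stiffnesses. For the trajectories just
described it is unique, and any deviation from the Takens system disappears as
$\ve\to0$.
\end{example}

\section{Thread and fluid: Takens systems}\label{sec:cont}

Drivas and Glukhovskiy compute the system \eqref{limit} for a stiff thread and for
a slightly compressible fluid \cite[Theorems 3.1 and 4.1]{DG26}. The fluid force
was found earlier by M\'etivier and Schochet \cite{MS03}. We recover both systems
from one formula. As in \cite{DG26}, this identifies the equations and is not a
convergence theorem. The eigenvalues are assumed simple, and sums over them are
read term by term.

Both media are maps $X$ into a Riemannian manifold, with kinetic metric
$\|\xi\|^2=\int|\xi|^2\vr_0\,\rmd a$ and potential
\[
U[X]=\int\Phi(g_X(a),a)\,\rmd a,\qquad\Phi(1,a)=\Phi'(1,a)=0,\quad\Phi''>0 .
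\]
Primes refer to the first variable. For the thread, $g_X=|\partial_aX|$ and $\Phi$
is the stored energy. For the fluid, $g_X=\det\nabla X$. The internal energy
$e(\vr,s)$ has pressure $P=\vr^2\partial_\vr e$ and bulk modulus
$Q=\vr\partial_\vr P>0$, and the reference pressure $\bar P=P(\vr_0,s_0)$ is
constant. We take
\[
\Phi(g,a)=\vr_0\,e(\vr_0/g,s_0)-\vr_0\,e(\vr_0,s_0)+\bar P\,(g-1).
\]
The last two terms integrate to a constant, and $\Phi''(1,a)=Q(\vr_0,s_0)$.

In both cases $\M=\{g_X\equiv1\}$. Let $\kappa=\Phi''(1,\cdot)$, let $A$ be the
derivative of $X\mapsto g_X$ at a point of $\M$, and let $A^*$ be its adjoint. The
normal space is the range of $A^*$, and the Hessian of $U$ is $A^*\kappa A$. Its
nonzero eigenvalues are those of $\kappa AA^*$: if
\[
\kappa AA^*\psi_j=\lambda_j\psi_j,\qquad\int\psi_j^2\,\kappa^{-1}\rmd a=1,
\]
then $\lambda_j^{-1/2}A^*\psi_j$ is a unit eigenvector, and conversely $\kappa A$
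maps eigenvectors to eigenfunctions. For $X_{0N}=A^*\varphi$, formula
\eqref{actions} becomes
\[
c_j=\frac1{2\lambda_j^{3/2}}\Big(\int\psi_j\,AV_0\,\rmd a\Big)^2
+\frac{\lambda_j^{3/2}}2\Big(\int\frac{\varphi\psi_j}{\kappa}\,\rmd a\Big)^2 .
\]
The eigenvalue $\lambda_j=\|A^*\psi_j\|^2$ is a critical value of a Rayleigh
quotient whose denominator, in the labels $a$, does not depend on $X$. Therefore,
for variations along $\M$,
\begin{equation}\label{ray}
\delta V=\sum_j\frac{c_j}{2\sqrt{\lambda_j}}\,\delta\|A^*\psi_j\|^2,
\qquad\text{with }\psi_j(a)\text{ held fixed}.
\end{equation}

\subsection{Inextensible limit}
For a closed thread, $A\xi=\langle\nabla_a\xi,\partial_aX\rangle$ and
$A^*\psi=-\vr_0^{-1}\nabla_a(\psi\,\partial_aX)$. Hence
\[
\|A^*\psi\|^2=\int\big(|\partial_a\psi|^2+\psi^2|\nabla_a\partial_aX|^2\big)
\frac{\rmd a}{\vr_0},\qquad
\kappa AA^*=\kappa\Big(-\partial_a\frac1{\vr_0}\partial_a
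+\frac{|\nabla_a\partial_aX|^2}{\vr_0}\Big).
\]
Only $\nabla_a\partial_aX$ varies in \eqref{ray}, and its variation in the
direction $\xi$ is $\nabla_a\nabla_a\xi+R(\xi,\partial_aX)\partial_aX$. After two
integrations by parts, \eqref{limit} reads
\[
\vr_0\ddot X=\nabla_a(\sigma\partial_aX)-\nabla_a\nabla_a(K\nabla_a\partial_aX)
+K\,R(\partial_aX,\nabla_a\partial_aX)\partial_aX,\qquad
K=\sum_j\frac{c_j\psi_j^2}{\sqrt{\lambda_j}\,\vr_0},
\]
where $\sigma$ enforces $|\partial_aX|=1$.

\subsection{Incompressible limit}
For the fluid, let $\hat\psi=\psi\circ X^{-1}$, $\vr=\vr_0\circ X^{-1}$ and
$s=s_0\circ X^{-1}$. In Eulerian variables $A=\dv$ and
$A^*\psi=-\nabla\hat\psi/\vr$. Hence
\[
\|A^*\psi\|^2=\int\frac{|\nabla\hat\psi|^2}{\vr}\,\rmd x,\qquad
\kappa AA^*=-Q\dv\Big(\frac1\vr\nabla\,\cdot\Big),
\]
with the Neumann condition if there is a boundary. A divergence-free variation
$\xi$, tangent to the boundary, transports both $\hat\psi$ and $\vr$. For an
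eigenfunction $\psi$ this gives
\[
\delta\|A^*\psi\|^2
=-\int\Big(\xi\cdot\nabla\frac{|\nabla\hat\psi|^2}{\vr}
+\frac2\vr\big\langle\nabla\hat\psi,\nabla_{\nabla\hat\psi}\,\xi\big\rangle\Big)\rmd x
=2\int\Big\langle\xi,\dv\frac{\nabla\hat\psi\otimes\nabla\hat\psi}{\vr}\Big\rangle\rmd x .
\]
By \eqref{ray}, the system \eqref{limit} for $u=\dot X\circ X^{-1}$ is therefore
\[
\vr(\partial_tu+\nabla_uu)+\nabla p+\dv\Sigma=0,\qquad\dv u=0,\qquad
\Sigma=\sum_j\frac{c_j}{\sqrt{\lambda_j}}
\frac{\nabla\hat\psi_j\otimes\nabla\hat\psi_j}{\vr},
\]
with $\vr$ and $s$ transported by $u$. The tensor $\Sigma$ is the acoustic stress
of \cite{DG26}.

\begin{thebibliography}{99}

\bibitem{A13}
V. I. Arnol'd,
\textit{Mathematical Methods of Classical Mechanics}, 2nd ed.,
Graduate Texts in Mathematics, vol.~60, Springer, New York, 1989.

\bibitem{B98}
F. Bornemann,
\textit{Homogenization in Time of Singularly Perturbed Mechanical Systems},
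Lecture Notes in Mathematics, vol.~1687, Springer, Berlin, 1998.

\bibitem{BS97}
F. Bornemann and C. Sch\"utte,
Homogenization of Hamiltonian systems with a strong constraining potential,
\textit{Physica D} \textbf{102} (1997), 57--77.

\bibitem{DG26}
T. D. Drivas and D. Glukhovskiy,
Geometry of strong forces in continuum mechanics (2026), arXiv:2607.27165.

\bibitem{FH01}
R. Froese and I. Herbst,
Realizing holonomic constraints in classical and quantum mechanics,
\textit{Communications in Mathematical Physics} \textbf{220} (2001), 489--535.

\bibitem{HLW}
E. Hairer, C. Lubich, and G. Wanner,
\textit{Geometric Numerical Integration}, 2nd ed., Springer, Berlin, 2006.

\bibitem{K50}
T. Kato,
On the adiabatic theorem of quantum mechanics,
\textit{Journal of the Physical Society of Japan} \textbf{5} (1950), 435--439.

\bibitem{L06}
K. Lorenz,
\textit{Adiabatische Integratoren f\"ur hochoszillatorische Hamilton-Systeme},
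doctoral thesis, Universit\"at T\"ubingen, 2006.

\bibitem{LW14}
C. Lubich and D. Weiss,
Numerical integrators for motion under a strong constraining force (2014),
arXiv:1403.4274.

\bibitem{MS03}
G. M\'etivier and S. Schochet,
Averaging theorems for conservative systems and the weakly compressible Euler
equations,
\textit{Journal of Differential Equations} \textbf{187} (2003), 106--183.

\bibitem{RU57}
H. Rubin and P. Ungar,
Motion under a strong constraining force,
\textit{Communications on Pure and Applied Mathematics} \textbf{10} (1957), 65--87.

\bibitem{T80}
F. Takens,
Motion under the influence of a strong constraining force,
in \textit{Global Theory of Dynamical Systems},
Lecture Notes in Mathematics, vol.~819, Springer, Berlin, 1980.

\end{thebibliography}
\end{document}
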